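\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}

\title{Heisenberg--Euler effective theory beyond two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two coefficients of the four-photon Lagrangian are calculated in QED with $N$ lepton flavors
at the relative order $1/N$, to all orders in $N\alpha$.
For arbitrary lepton masses they are one-dimensional integrals of elementary functions.
For equal masses the $L$-loop term with $L-1$ lepton loops is a rational combination
of $1,\zeta_2,\dots,\zeta_L$.
We reduce it to a finite sum, evaluate it at three, four and five loops,
and find its asymptotics at large $L$.
We also obtain the leading effect of a heavy lepton, which first appears at three loops,
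and the QCD corrections to a heavy-quark loop with the highest power
of the number of light flavors, at every order.
\end{abstract}

\section{Introduction}
\label{S:Intro}

An effective theory leaves its own constants undetermined.
They are either measured or calculated from the physics at shorter distances.
The oldest example is the interaction of photons
whose energies are small compared to the electron mass $M$.
At the order $1/M^4$ it contains just two constants, and each of them is a series in $\alpha$.
Two terms of these series have been known for half a century.

Here we calculate an infinite set of further terms.
At every number of loops we take all diagrams with the largest possible number of lepton loops.
Together they form the complete $1/N$ correction in QED with $N$ flavors.
The general result is~(\ref{Two:K}),
and the explicit three-, four- and five-loop coefficients are~(\ref{Res:3})--(\ref{Res:5}).
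Diagrams with fewer lepton loops, in particular the three-loop ones with a single electron loop,
belong to higher orders in $1/N$ and are not calculated.

Our starting point is the discussion of this effective theory in Grozin's lectures~\cite{G:20}.
We borrow from there the operator basis and the names Photonia and Qedland.

\section{Heisenberg--Euler EFT at the order $1/N$}
\label{S:EFT}

The one-loop coefficients were found in~\cite{EK:35,HE:36},
and the two-loop ones by Ritus~\cite{R:75}, see also~\cite{MSV:03}.
Two-loop amplitudes have recently been expanded to higher orders in $1/M$~\cite{ACS:26}.
At three loops, photon--photon scattering is known for massless fermions~\cite{BCGO:26},
and the Heisenberg--Euler Lagrangian has been studied in two dimensions~\cite{HRS:18}.
The strong-field limit has been investigated at all loops~\cite{K:19,DH:21}.
Karbstein~\cite{K:21} considered the limit $N\to\infty$.
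There the corrections to the one-loop Lagrangian are one-particle reducible,
and such corrections begin with six photons~\cite{EHS:18}.
He also pointed out that the next order of the irreducible part consists of chains of lepton loops.
We are not aware of a published calculation of the four-photon coefficients beyond two loops.

Our technique combines two known ideas.
The two-loop Lagrangian can be obtained by joining the ends of the polarization operator
in a constant field (see, e.\,g., \cite{Gies:99}).
A chain of loops can be summed if the integration over the photon virtuality is done last~\cite{N:95}.
The closest calculations with a single chain are those of the heavy-quark current correlator~\cite{GS:04}
and of $H\to\gamma\gamma$~\cite{BNP:22}.
For four photons one also needs diagrams with two chains.

\subsection{Photonia}
\label{S:Photonia}

In Photonia only soft photons are available.
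Their Lagrangian is $-\frac14F_{\mu\nu}F^{\mu\nu}+L_1$, where we write
\begin{equation}
L_1=\frac{\alpha^2}{180}\left(-5K_1O_1+14K_2O_2\right),\qquad
O_1=(F_{\mu\nu}F^{\mu\nu})^2\,,\quad
O_2=F_{\mu\nu}F^{\nu\alpha}F_{\alpha\beta}F^{\beta\mu}\,.
\label{Ph:L}
\end{equation}
In terms of the electric and magnetic fields,
\begin{equation*}
L_1=\frac{2\alpha^2}{45}\left[\frac{7K_2-5K_1}{2}\,(\vec E^2-\vec B^2)^2
+7K_2\,(\vec E\cdot\vec B)^2\right].
\end{equation*}
A single lepton gives $K_1=K_2=1/M^4$ at one loop.\footnote{The one-loop $L_1$ is printed in~\cite{G:20}
with an extra factor $\pi$, which should be absent when $\alpha=e^2/(4\pi)$.}
The two-loop result~\cite{R:75} is
\begin{equation}
M^4K_1=1+\frac{199}{36}\frac{\alpha}{\pi}\,,\qquad
M^4K_2=1+\frac{1315}{252}\frac{\alpha}{\pi}\,.
\label{Ph:Ritus}
\end{equation}
The charge and all masses are renormalized on shell.

A non-vanishing loop of soft photons needs at least two vertices of the effective theory,
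and so cannot contribute at the order $1/M^4$~\cite{G:20}.
The QED amplitude at this order is therefore a polynomial in the external momenta.
One-particle-reducible diagrams either vanish by the Furry theorem or correct the external legs.
In the latter case they convert $e_0F_0^{\mu\nu}$ to $eF^{\mu\nu}$.
Thus $L_1$ is the $F^4$ term of the one-particle-irreducible effective Lagrangian in a constant field.

We work in Euclidean space and take $eF_{12}=a$, $eF_{34}=b$, the other components being 0.
With $\Sigma=a^2+b^2$ and $\Omega=a^2-b^2$,
\begin{equation}
e^4O_1=4\Sigma^2\,,\qquad
e^4O_2=\Sigma^2+\Omega^2=2(a^4+b^4)\,,\qquad
e^4(O_1-2O_2)=8a^2b^2\,.
\label{Ph:O}
\end{equation}

\subsection{Qedland with $N$ flavors}
\label{S:Qedland}

Suppose that Qedland has $N$ leptons with the charge $-e$ and non-zero masses $M_j$.
Consider an irreducible vacuum diagram in the external field
with $l$ lepton loops and $p$ photon lines; it has $L=p+1$ loops.
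At fixed $N\alpha$ and $eF$ it scales as $N^{l-p}$.
Shrinking each lepton loop to a point, we get a connected graph without bridges
which has $p-l+1$ cycles.
The order $N$ is the one-loop diagram.
The order $N^0$ consists of graphs with one cycle, i.\,e., of rings of $l=L-1$ lepton loops.

Let the quadratic action of a transverse photon with momentum $k$ be $\frac12k^2A(1-\Pi)A$.
Here $\Pi$ is the one-loop polarization operator in the external field, summed over flavors;
it is a $3\times3$ matrix.
The sum of the rings is
\begin{equation}
\delta L=-\frac12\int\frac{d^4k}{(2\pi)^4}\tr\log(1-\Pi)\,.
\label{Q:log}
\end{equation}
We expand $\Pi=\Pi_0+\Pi_2+\Pi_4+\cdots$ in powers of the field.
The first term is proportional to the unit matrix, and defines the chain
\begin{equation}
D(k^2)=\frac{1}{1-\Pi_0}\,,\quad
\Pi_0=\frac{\alpha}{\pi}\sum_jP\biggl(\frac{k^2}{M_j^2}\biggr)\,,\quad
P(\tau)=2\int_0^1du\,t\log(1+t\tau)\,,\quad t=u(1-u)\,.
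\label{Q:D}
\end{equation}
The $F^4$ part of~(\ref{Q:log}) is
\begin{equation}
\delta L_1=\frac{1}{32\pi^2}\int k^2dk^2
\left[D\,\langle\tr\Pi_4\rangle+\frac12D^2\,\langle\tr\Pi_2^2\rangle\right],
\label{Q:L1}
\end{equation}
where $\langle\cdots\rangle$ is the average over the directions of $k$.
In the first term all four external photons are attached to one lepton loop.
In the second term two loops, with two external photons each, are connected by two chains.

Both $\Pi_2$ and $\Pi_4$ are finite in four dimensions.
The only remaining divergence is at large $k$.
We cut off the photon momentum, which preserves gauge invariance in an abelian theory,
and use the same cutoff in the mass counterterm.
The chain $D$ has a Landau pole;
all integrals containing it are understood as power series in $\alpha$.

\subsection{Polarization operator}
\label{S:Pi}

The polarization operator in a constant field is known~\cite{BS:71,U:78,S:00}.
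Take one lepton and set $M=1$, $k^2=\tau$.
Split $k=k_a+k_b$ between the planes 12 and 34,
with $k_a^2=\xi\tau$, $k_b^2=\bar\xi\tau$, $\bar\xi=1-\xi$.
The angular average is $\int_0^1d\xi$.
As the basis we use the unit vector orthogonal to $k$ in the plane of $k_a$ and $k_b$,
and the unit vectors orthogonal to $k$ in the planes 12 and 34.
In this basis Eqs.~(4.4), (4.5), (4.7) of~\cite{S:00}, after the on-shell subtraction, read
\begin{gather}
\Pi=-\frac{2\alpha}{\pi}\int_0^1du\,t\int_0^\infty\frac{ds}{s}
\left[e^{-s(1+t\tau)}\,G-e^{-s}\right],
\label{Pi:Pi}\\
G=e^{s\tau[t-\xi\varphi(x_a)-\bar\xi\varphi(x_b)]}
\begin{pmatrix}
n_0&0&0\\
0&\xi n_a+\bar\xi n_0&\sqrt{\xi\bar\xi}\,n_3\\
0&\sqrt{\xi\bar\xi}\,n_3&\bar\xi n_b+\xi n_0
\end{pmatrix}.
\label{Pi:G}
\end{gather}
Here $x_a=as$, $x_b=bs$, $\bar u=1-u$,
\begin{align*}
\varphi(x)&=\frac{\sinh ux\,\sinh\bar ux}{x\sinh x}\,,\qquad
n_a=\frac{\varphi(x_a)}{t}\,\frac{x_a^2}{\sinh^2x_a}\,x_b\coth x_b\,,\\
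n_0&=x_ax_b\,\frac{\sinh2ux_a\,\sinh2\bar ux_b+\sinh2\bar ux_a\,\sinh2ux_b}{8t\sinh^2x_a\,\sinh^2x_b}\,,\\
n_3&=x_ax_b\,\frac{\sinh^2ux_a\,\sinh^2\bar ux_b+\sinh^2\bar ux_a\,\sinh^2ux_b}{2t\sinh^2x_a\,\sinh^2x_b}\,,
\end{align*}
and $n_b$ is $n_a$ with $a\leftrightarrow b$.
The sign of $n_3$ depends on the orientation of the basis and drops out of~(\ref{Q:L1}).
We need the expansions
\begin{equation}
\begin{split}
\varphi(x)&=t\left[1-\frac t3x^2+\frac{t(1+2t)}{45}x^4+\cdots\right],\qquad
n_3=t\,x_ax_b+\cdots\,,\\
n_0&=1-\frac{2t}{3}(x_a^2+x_b^2)+\frac{1-2t+6t^2}{45}(x_a^4+x_b^4)
-\frac{1-4t-4t^2}{9}x_a^2x_b^2+\cdots\,,\\
n_a&=1-\frac{1+t}{3}x_a^2+\frac13x_b^2+\frac{3+6t+2t^2}{45}x_a^4
-\frac{1+t}{9}x_a^2x_b^2-\frac{1}{45}x_b^4+\cdots
\end{split}
\label{Pi:exp}
\end{equation}
With $\kappa=st\tau$, the $s$ integrals are
\begin{equation}
\int_0^\infty ds\,s^{n-1}\kappa^je^{-s(1+t\tau)}=(n+j-1)!\,q^nr^j\,,\qquad
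q=\frac{1}{1+t\tau}\,,\quad r=1-q\,.
\label{Pi:s}
\end{equation}

\subsection{One chain}
\label{S:One}

The trace of the matrix in~(\ref{Pi:G}) is $2n_0+\xi n_a+\bar\xi n_b$.
We multiply it by the exponential and average, using
$\langle\xi\rangle=\frac12$, $\langle\xi^2\rangle=\frac13$, $\langle\xi\bar\xi\rangle=\frac16$.
The quartic part of $\langle\tr G\rangle$ is $(x_a^4+x_b^4)A+x_a^2x_b^2B$, where
\begin{equation}
\begin{split}
A&=\frac{3-t+13t^2}{45}-\frac{t(7+44t)}{135}\kappa+\frac{t^2}{18}\kappa^2\,,\\
B&=\frac{-3+7t+8t^2}{9}+\frac{t(1-13t)}{27}\kappa+\frac{t^2}{18}\kappa^2\,.
\end{split}
\label{One:AB}
\end{equation}
Comparing~(\ref{Q:L1}) with~(\ref{Ph:L}) by means of~(\ref{Ph:O}),
we see that $K_1$ contains $\frac92B$ and $K_2$ contains $-\frac{45}{14}(2A-B)$.
After the $s$ integration, the first term of~(\ref{Q:L1}) contributes
$(\alpha/\pi)\int d\tau\,\hat w_iD$ to $M^4K_i$, with
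\begin{equation}
\begin{split}
\hat w_1(\tau)&=\tau\int_0^1du\,q^4\left[-9t+t^2(21+4r)+t^3(24-52r+30r^2)\right],\\
\hat w_2(\tau)&=\tau\int_0^1du\,q^4\left[-9t+t^2\,\frac{111+76r}{7}+t^3\,\frac{42+92r-150r^2}{7}\right].
\end{split}
\label{One:w}
\end{equation}

The Mellin transforms of these functions follow from
\begin{equation*}
\int_0^\infty d\tau\,\tau^{1-\sigma}\int_0^1du\,t^kq^4r^j
=\mathrm{B}(2+j-\sigma,2+\sigma)\,\mathrm{B}(k-1+\sigma,k-1+\sigma)\,,
\end{equation*}
where $\mathrm{B}$ is the Euler beta function. For $0<\operatorname{Re}\sigma<2$ we obtain
\begin{gather}
\hat W_i(\sigma)=\int_0^\infty d\tau\,\tau^{-\sigma}\hat w_i
=\frac{\Gamma(\sigma)\Gamma(2-\sigma)\Gamma^2(2+\sigma)}{12\,\Gamma(4+2\sigma)}\,Q_i(\sigma)\,,
\label{One:W}\\
Q_1=-216-286\sigma-91\sigma^2+6\sigma^3+3\sigma^4\,,\qquad
Q_2=-\frac{1512+2158\sigma+937\sigma^2+138\sigma^3+15\sigma^4}{7}\,.
\nonumber
\end{gather}
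The pole at $\sigma=0$ is the ultraviolet divergence.

\subsection{Mass renormalization}
\label{S:Mass}

The one-loop term contains the bare mass $M_0=M-\delta M$, and $M_0^{-4}=M^{-4}(1+4\delta M/M)$.
At the order $1/N$ the shift $\delta M$ is the on-shell self-energy with one chain:
\begin{equation}
\frac{4\,\delta M}{M}=\frac{\alpha}{\pi}\int d\tau\,w_mD\,,\qquad
w_m(\tau)=\left\langle\frac{2M^2+2k\cdot p}{k^2+2k\cdot p}\right\rangle_{p^2=-M^2}
=\frac\tau2+\left(1-\frac\tau2\right)\sqrt{1+\frac4\tau}\,.
\label{Mass:w}
\end{equation}
This function and its Mellin transform are known~\cite{BB:94,N:95}:
\begin{equation}
W_m(\sigma)=\int_0^\infty d\tau\,\tau^{-\sigma}w_m
=6(1-\sigma)\frac{\Gamma(\sigma)\Gamma(1-2\sigma)}{\Gamma(3-\sigma)}\,,\qquad
0<\operatorname{Re}\sigma<\tfrac12\,.
\label{Mass:W}
\end{equation}
The renormalized one-chain kernels and their transforms are
\begin{equation}
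w_i=\hat w_i+w_m\,,\qquad W_i=\hat W_i+W_m\,.
\label{Mass:sum}
\end{equation}

Near $\sigma=0$,
\begin{equation*}
W_m=\frac3\sigma+\frac32+\cdots\,,\qquad
\hat W_1=-\frac3\sigma+\frac{145}{36}+\cdots\,,\qquad
\hat W_2=-\frac3\sigma+\frac{937}{252}+\cdots
\end{equation*}
The divergences cancel, and $W_1(0)=\frac{199}{36}$, $W_2(0)=\frac{1315}{252}$
reproduce the two-loop result~(\ref{Ph:Ritus}).

The poles at $\sigma=-1$ cancel too.
Indeed, $Q_1(-1)=Q_2(-1)=-24$, and at $\sigma=-1+\epsilon$
\begin{align*}
\hat W_i&=-4\Gamma(\sigma)\left[1+\epsilon\left(\frac{Q_i'(-1)}{Q_i(-1)}-2-\psi(3)\right)+\cdots\right],\\
W_m&=4\Gamma(\sigma)\left[1-\epsilon\left(\frac16+\psi(3)\right)+\cdots\right].
\end{align*}
Since $Q_1'(-1)=-98$ and $Q_2'(-1)=-\frac{638}{7}$, we find
\begin{equation}
W_1(-1)=9\,,\qquad W_2(-1)=\frac{55}{7}\,.
\label{Mass:m1}
\end{equation}
The next singularity of $W_i$ is a double pole at $\sigma=-2$, so that
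\begin{equation}
w_i(\tau)=\mathcal{O}\left(\frac{\log\tau}{\tau^3}\right),\qquad\tau\to\infty\,.
\label{Mass:UV}
\end{equation}

\subsection{Two chains}
\label{S:Two}

The quadratic part of~(\ref{Pi:Pi}) is $\Pi_2=-\frac{2\alpha}{3\pi}\,g$. It involves the functions
\begin{equation}
f_1=\int_0^1du\,tq^2\,,\qquad
f_2=\int_0^1du\,t^2q^2\,,\qquad
f_3=\int_0^1du\,t^2q^2r\,,\qquad
f_4=f_1+\frac12f_2\,.
\label{Two:f}
\end{equation}
From~(\ref{Pi:exp}) and~(\ref{Pi:s}), the non-zero elements of the symmetric matrix $g$ are
\begin{equation}
\begin{aligned}
g_{11}&=(f_3-2f_2)\Sigma+(\xi-\bar\xi)f_3\Omega\,,&
g_{23}&=3\sqrt{\xi\bar\xi}\,f_2\,ab\,,\\
g_{22}&=g_{11}+\xi\left(\tfrac32f_2\Sigma-f_4\Omega\right),&
g_{33}&=g_{11}+\bar\xi\left(\tfrac32f_2\Sigma+f_4\Omega\right).
\end{aligned}
\label{Two:g}
\end{equation}
There are two simple checks.
At $\tau=0$ we have $f_1=\frac16$, $f_2=\frac1{30}$, $f_3=0$,
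and in a magnetic field the two refractive indices deviate from 1 in the familiar ratio $4:7$.
In a self-dual field ($a=b$) the eigenvalues of $g$ do not depend on $\xi$,
as the symmetry of this field requires.

Using $4a^2b^2=\Sigma^2-\Omega^2$, we get $\langle\tr g^2\rangle=U\Sigma^2+V\Omega^2$, where
\begin{equation}
U=3f_3^2-9f_2f_3+\frac{33}{4}f_2^2\,,\qquad
V=f_3^2-\frac23f_3f_4+\frac23f_4^2-\frac34f_2^2\,.
\label{Two:UV}
\end{equation}
The second term of~(\ref{Q:L1}) becomes
\begin{equation*}
\frac{\alpha^2}{9}\left(\frac\alpha\pi\right)^2\int k^2dk^2\,D^2
\left[\frac{U-V}{4}\,O_1+V\,O_2\right].
\end{equation*}
For several flavors $g$ is additive, so we replace each $f_n$ in~(\ref{Two:UV}) by
$\sum_jM_j^{-4}f_n(k^2/M_j^2)$.

Collecting all contributions, we arrive at the coefficients of the Lagrangian~(\ref{Ph:L})
including the complete $1/N$ correction:
\begin{equation}
K_i=\sum_j\frac{1}{M_j^4}\left[1+\frac\alpha\pi\int_0^\infty d\tau\,w_i(\tau)\,D(\tau M_j^2)\right]
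+\left(\frac\alpha\pi\right)^2\int_0^\infty k^2dk^2\,v_i(k^2)\,D^2(k^2)\,,
\label{Two:K}
\end{equation}
where
\begin{equation}
v_1=V-U\,,\qquad v_2=\frac{10}{7}\,V\,.
\label{Two:v}
\end{equation}
At large $\tau$ we have $f_1=[2\log\tau+\mathcal{O}(1)]/\tau^2$ and $f_{2,3}=\mathcal{O}(1/\tau^2)$.
Together with~(\ref{Mass:UV}), this shows that both integrals converge at each order in $\alpha$,
and so the cutoff has been removed.

\section{Equal masses}
\label{S:Equal}

If all masses are equal to $M$, then~(\ref{Two:K}) gives
\begin{equation}
K_i=\frac{N}{M^4}\left[1+\frac\alpha\pi\sum_{n=0}^\infty C_i^{(n)}
\left(\frac{N\alpha}{\pi}\right)^n+\mathcal{O}\left(\frac{1}{N^2}\right)\right],\qquad
C_i^{(n)}=\int_0^\infty d\tau\left[w_iP^n+n\,\tau v_iP^{n-1}\right].
\label{Eq:C}
\end{equation}
From here on $v_i$, $U$, $V$ refer to one flavor with $M=1$.
The coefficient $C_i^{(n)}$ is the sum of all $(n+2)$-loop contributions with $n+1$ lepton loops.

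\subsection{Integrals}
\label{S:Int}

Substituting $t=(1/q-1)/\tau$, we express all kernels via $J_n=\int_0^1du\,q^n$:
\begin{align}
\hat w_1&=9(J_4-J_3)+\frac{25J_2-54J_3+33J_4-4J_5}{\tau}
+\frac{2J_1-14J_2+60J_3-116J_4+98J_5-30J_6}{\tau^2}\,,
\nonumber\\
\hat w_2&=9(J_4-J_3)+\frac{187J_2-450J_3+339J_4-76J_5}{7\tau}
\nonumber\\
&\quad{}-\frac{16J_1-256J_2+822J_3-1090J_4+658J_5-150J_6}{7\tau^2}\,,
\label{Int:J}\\
f_1&=\frac{J_1-J_2}{\tau}\,,\qquad
f_2=\frac{1-2J_1+J_2}{\tau^2}\,,\qquad
f_3=\frac{1-3J_1+3J_2-J_3}{\tau^2}\,.
\nonumber
\end{align}
Integrating $\partial_u[(2u-1)q^n]$ over $u$, and differentiating $J_n$, we get two recurrence relations:
\begin{equation}
J_{n+1}=\frac{2+(4n-2)J_n}{n(\tau+4)}=J_n+\frac\tau n\frac{dJ_n}{d\tau}\,.
\label{Int:rec}
\end{equation}

Let $\tau=4\sinh^2\theta$ and $y=\coth\theta$. Then
\begin{gather}
\tau=\frac{4}{y^2-1}\,,\qquad
\frac{d\tau}{d\theta}=\frac{8y}{y^2-1}\,,\qquad
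J_1=\theta\,\frac{y^2-1}{y}\,,
\nonumber\\
P=\frac{3y^2-8+3\theta y(3-y^2)}{9}\,,\qquad
w_m\frac{d\tau}{d\theta}=8-\frac{8}{(y+1)^2}\,.
\label{Int:P}
\end{gather}
The other kernels, multiplied by $d\tau/d\theta$, are polynomials in $\theta$, $y$ and $1/y$.
They are listed in Table~\ref{T:ker}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|c|rrrrrrrrr|}
\hline
$X$&$j$&$y^5$&$y^3$&$y$&$y^{-1}$&$y^{-3}$&$y^{-5}$&$y^{-7}$&$y^{-9}$&$y^{-11}$\\
\hline
$768\,\hat w_1$&0&&$-255$&$-2014$&$2651$&$-9268$&$183$&$6930$&$-2835$&\\
&1&&$255$&$1929$&$-3345$&$-5487$&$9813$&$1875$&$-7875$&$2835$\\
\hline
$5376\,\hat w_2$&0&&$-525$&$-15010$&$19625$&$-107116$&$113925$&$-57330$&$14175$&\\
&1&&$525$&$14835$&$-24675$&$-47445$&$140655$&$-131775$&$62055$&$-14175$\\
\hline
$512\,\tau U$&0&$243$&$-666$&$693$&$-396$&$189$&$-90$&$27$&&\\
&1&$-486$&$1494$&$-1518$&$414$&$270$&$-318$&$198$&$-54$&\\
&2&$243$&$-828$&$852$&$12$&$-486$&$156$&$132$&$-108$&$27$\\
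\hline
$1536\,\tau V$&0&$243$&$-474$&$501$&$-588$&$381$&$-90$&$27$&&\\
&1&$-486$&$1110$&$-1646$&$1054$&$910$&$-1086$&$198$&$-54$&\\
&2&$243$&$-636$&$1172$&$-628$&$-358$&$-420$&$708$&$-108$&$27$\\
\hline
\end{tabular}
\caption{Coefficients of $(\theta y)^jy^k$ in $X\,d\tau/d\theta$.}
\label{T:ker}
\end{table}

Separate terms of the integrand diverge, so we define a finite part $I[f]$.
We subtract from $f$ the polynomial in $\theta$ which it approaches at $\theta\to\infty$,
integrate the rest with the weight $\theta^\epsilon$ from 0 to $\infty$,
continue analytically in $\epsilon$, and keep the $\epsilon^0$ term.
This operation is linear, and for the complete integrand of~(\ref{Eq:C}) it is the ordinary integral.
In particular, $I[\theta^n]=0$. Since $1/(y+1)=(1-e^{-2\theta})/2$,
\begin{equation}
I\left[\frac{\theta^n}{y+1}\right]=-\frac{n!}{2^{n+2}}\,,\qquad
I\left[\frac{\theta^n}{(y+1)^2}\right]=\frac{n!}{4^{n+2}}-\frac{n!}{2^{n+2}}\,.
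\label{Int:s}
\end{equation}
After polynomial division by $(y+1)^2$ in the mass term,
it remains to find $I[\theta^ny^{\pm k}]$ for $k\ge1$.

Let $h_{km}$ be the coefficient of $\theta^{-m}$ in the Laurent series of $\coth^k\theta$.
The function
\begin{equation*}
\coth^k\theta-\sum_{m=1}^k\frac{h_{km}}{(m-1)!}\,(-\partial_\theta)^{m-1}\coth\theta
\end{equation*}
is entire, $i\pi$-periodic and bounded, and hence constant.
Expanding $\coth\theta$ in $e^{-2\theta}$, and shifting $\theta$ by $i\pi/2$ for negative powers of $y$,
we obtain
\begin{equation*}
y^{\pm k}-1=2\sum_{m=1}^k\frac{h_{km}}{(m-1)!}\sum_{j=1}^\infty(\pm1)^j(2j)^{m-1}e^{-2j\theta}\,.
\end{equation*}
At large $\epsilon$ this can be integrated term by term, and therefore
\begin{equation}
I[\theta^ny^{\pm k}]=n!\sum_{m=1}^k\frac{2^{m-1-n}h_{km}}{(m-1)!}\,Z_\pm(n+2-m)\,,
\label{Int:I}
\end{equation}
where $Z_+(s)=\zeta(s)$ and $Z_-(s)=(2^{1-s}-1)\zeta(s)$ for $s\ne1$.
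The term with $m=n+1$ contains $Z_-(1)=-\log2$, or $Z_+(1)=\sum_{j=1}^n1/j-\log2$.
The latter is the finite part of $2^{-\epsilon}\zeta(1+\epsilon)\Gamma(n+1+\epsilon)/n!$.
For example, with $\zeta_n=\zeta(n)$,
\begin{equation*}
I[\theta^2y^3]=\frac32+\frac12\zeta_3-\log2\,,\qquad
I[\theta y^{-4}]=-\frac16-\frac43\log2\,.
\end{equation*}
Thus every $C_i^{(n)}$ is an explicit finite sum.

The terms with $\log2$ always cancel.
By~(\ref{Int:I}), the positive powers of $y$ in an integrand $f(\theta,y)$ contribute
$-\log2$ times the residue of $f(\theta,\coth\theta)$ at $\theta=0$.
This residue is 0, because our integrands are regular there.
The negative powers contribute $-\log2$ times the residue of $f(\theta,\tanh\theta)$ at $\theta=0$.
With $y=\tanh\theta$ we have $\tau=-4\cosh^2\theta$ and $J_1=-2\theta/\sinh2\theta$,
which is analytic in $\tau$ near $\tau=-4$.
The second relation~(\ref{Int:rec}) still holds, because $dy/d\theta=1-y^2$ in both cases.
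Hence all $J_n$ are analytic near $\tau=-4$, and this residue vanishes too.

The highest power of $\theta$ in~(\ref{Eq:C}) is $n+1$,
and $\zeta(s)$ is rational at integer $s\le0$.
We conclude that the $L$-loop coefficient $C_i^{(L-2)}$
is a linear combination of $1,\zeta_2,\dots,\zeta_L$ with rational coefficients.

\subsection{Three, four and five loops}
\label{S:Res}

Let $\{X\}=I[X\,d\tau/d\theta]$. Using~(\ref{Int:P})--(\ref{Int:I}) and Table~\ref{T:ker},
we find for the mass term
\begin{align}
\{w_mP\}&=-\frac{49}{12}+4\zeta_2\,,\qquad
\{w_mP^2\}=\frac{485}{108}-\frac{32}{45}\zeta_2-\frac83\zeta_3\,,
\nonumber\\
\{w_mP^3\}&=-\frac{56509}{9720}+\frac{32}{45}\zeta_3+\frac{16}{3}\zeta_4\,;
\label{Res:m}
\end{align}
for the diagrams with one chain
\begin{align}
\{\hat w_1P\}&=-\frac{293953}{82944}+\frac{7385}{6144}\zeta_3\,,\qquad
\{\hat w_1P^2\}=\frac{2161295}{489888}-\frac{44735}{12096}\zeta_3\,,
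\nonumber\\
\{\hat w_1P^3\}&=-\frac{2474424439}{587865600}+\frac{17572061}{604800}\zeta_3-\frac{62217}{2048}\zeta_5\,,
\nonumber\\
\{\hat w_2P\}&=-\frac{2336539}{580608}+\frac{9605}{6144}\zeta_3\,,\qquad
\{\hat w_2P^2\}=\frac{24485561}{3429216}-\frac{506129}{84672}\zeta_3\,,
\nonumber\\
\{\hat w_2P^3\}&=-\frac{1238778407}{117573120}+\frac{9844693}{120960}\zeta_3-\frac{1217835}{14336}\zeta_5\,;
\label{Res:one}
\end{align}
and for the diagrams with two chains
\begin{align}
\{\tau U\}&=-\frac{1131}{2048}+\frac{1953}{4096}\zeta_3\,,\qquad
\{\tau UP\}=\frac{1621}{4480}-\frac{2661}{8960}\zeta_3\,,
\nonumber\\
\{\tau UP^2\}&=-\frac{1468489}{4838400}+\frac{426191}{403200}\zeta_3-\frac{3813}{4096}\zeta_5\,,
\nonumber\\
\{\tau V\}&=\frac{7}{2048}+\frac{1057}{12288}\zeta_3\,,\qquad
\{\tau VP\}=\frac{12421}{120960}-\frac{13621}{241920}\zeta_3\,,
\nonumber\\
\{\tau VP^2\}&=-\frac{584611}{4838400}-\frac{2652857}{10886400}\zeta_3+\frac{1705}{4096}\zeta_5\,.
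\label{Res:two}
\end{align}
The first two integrals~(\ref{Res:m}) can be compared with the known relation
between the on-shell and $\overline{\text{MS}}$ masses.\footnote{Let $P_0=\frac13\log\tau-\frac59$
be the massless loop. From~(\ref{Res:m}) and~(\ref{Mass:W}),
$\frac14\int d\tau\,w_m(P^n-P_0^n)$ equals $\frac32\zeta_2-\frac34$ for $n=1$
and $\frac{11}{12}-\frac9{10}\zeta_2-\zeta_3$ for $n=2$.
These are the differences between the heavy-loop and the light-loop terms
found in~\cite{GBGS:90,MR:00}.}

Now we add the contributions according to~(\ref{Eq:C}).
The three-loop terms with two lepton loops are
\begin{equation}
\begin{split}
C_1^{(1)}&=-\frac{73319}{10368}+4\zeta_2+\frac{623}{768}\zeta_3\approx0.4832\,,\\
C_2^{(1)}&=-\frac{588065}{72576}+4\zeta_2+\frac{1295}{768}\zeta_3\approx0.5039\,.
\end{split}
\label{Res:3}
\end{equation}
The four-loop terms with three lepton loops are
\begin{equation}
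\begin{split}
C_1^{(2)}&=\frac{10268381}{1224720}-\frac{32}{45}\zeta_2-\frac{19769}{3360}\zeta_3\approx0.1421\,,\\
C_2^{(2)}&=\frac{417259}{34992}-\frac{32}{45}\zeta_2-\frac{5917}{672}\zeta_3\approx0.1705\,.
\end{split}
\label{Res:4}
\end{equation}
The five-loop terms with four lepton loops are
\begin{equation}
\begin{split}
C_1^{(3)}&=-\frac{1392478807}{146966400}+\frac{2932901}{113400}\zeta_3+\frac{16}{3}\zeta_4
-\frac{13485}{512}\zeta_5\approx0.0763\,,\\
C_2^{(3)}&=-\frac{3470590079}{205752960}+\frac{3217063}{39690}\zeta_3+\frac{16}{3}\zeta_4
-\frac{298065}{3584}\zeta_5\approx0.1005\,.
\end{split}
\label{Res:5}
\end{equation}
The diagrams with two chains supply 18\%, 42\% and 63\% of $C_1^{(n)}$ at $n=1$, 2, 3.

\subsection{Large orders}
\label{S:Large}

The function $P$ is positive and increasing,
so any finite range of $\tau$ contributes at most $\text{const}^n$ to~(\ref{Eq:C}).
At large $\tau$ let $z=\log\tau-\frac53$. Then
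\begin{equation*}
P=\frac z3+\mathcal{O}\left(\frac1\tau\right),\qquad
\tau V=\frac{\frac83z^2+\mathcal{O}(z)}{\tau^3}\,,\qquad
\tau U=\mathcal{O}\left(\frac{1}{\tau^3}\right),\qquad
w_i=\mathcal{O}\left(\frac{z}{\tau^3}\right).
\end{equation*}
The integrals are dominated by $z\approx n/2$.
The one-chain term is $\mathcal{O}\bigl((n+1)!/6^n\bigr)$.
The two-chain term in $C_1^{(n)}$ is, up to a factor $1+\mathcal{O}(1/n)$,
\begin{equation*}
\frac83\,n\,e^{-10/3}\int_0^\infty dz\,e^{-2z}z^2\left(\frac z3\right)^{n-1}
=2e^{-10/3}\,\frac{n\,(n+1)!}{6^n}\,.
\end{equation*}
Therefore,
\begin{equation}
C_1^{(n)}=2e^{-10/3}\,\frac{(n+2)!}{6^n}\left[1+\mathcal{O}\left(\frac1n\right)\right],\qquad
C_2^{(n)}=\frac{10}{7}\,C_1^{(n)}\left[1+\mathcal{O}\left(\frac1n\right)\right].
\label{Large:C}
\end{equation}
The first ultraviolet renormalon would give the faster growth $n!/3^n$.
It is absent because the poles at $\sigma=-1$ cancel in~(\ref{Mass:sum}).
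The second one is dominated by the diagrams with two chains.
A similar enhancement of diagrams with more than one chain
was found for the current correlator in~\cite{VZ:94}.

\section{Different masses}
\label{S:Diff}

\subsection{Muons in Qedland}
\label{S:Muon}

Let the electron have the mass $m$, and let there be a heavier lepton with the mass $M\gg m$.
Diagrams containing only the heavy lepton give contributions $\sim1/M^4$ to $K_i$.
Diagrams containing both leptons first appear at three loops.
There they have two lepton loops, so that all of them are included in~(\ref{Two:K}).

The heavy loop inserted into the photon line of the two-loop electron diagram gives
\begin{equation*}
\frac{1}{m^4}\left(\frac\alpha\pi\right)^2\int_0^\infty d\tau\,w_i(\tau)\,
P\left(\frac{m^2}{M^2}\tau\right).
\end{equation*}
We have $|P(x)-x/15|\le\text{const}\cdot\min(x,x^2)$.
Because of~(\ref{Mass:UV}), we may replace $P(x)$ by $x/15$,
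with an error $\mathcal{O}(M^{-4}\log^2(M/m))$.
The two-chain diagram with one electron loop and one heavy loop obeys the same bound,
as follows from the asymptotics of $f_n$.
The electron loop inserted into the two-loop heavy diagram is $\mathcal{O}(M^{-4}\log(M/m))$.
Using~(\ref{Mass:m1}), we obtain the leading correction at $M\to\infty$:
\begin{equation}
\delta K_1=\frac35\left(\frac\alpha\pi\right)^2\frac{1}{m^2M^2}\,,\qquad
\delta K_2=\frac{11}{21}\left(\frac\alpha\pi\right)^2\frac{1}{m^2M^2}\,.
\label{Muon:K}
\end{equation}
This is the complete three-loop coefficient of $1/M^2$; no large-$N$ approximation is involved.

For the muon, (\ref{Muon:K}) amounts to 14\% and 12\% of its one-loop contribution $1/M^4$.
For the $\tau$ lepton it is 39 and 34 times larger than the one-loop contribution.
A sufficiently heavy particle thus affects photon--photon scattering
mainly through the dimension 6 operator $(\partial_\mu F^{\mu\nu})^2$,
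which it adds to the Lagrangian of Qedland.

\subsection{Heavy flavors in QCD}
\label{S:QCD}

Consider a quark with the charge $Qe$ and the on-shell mass $M$ in QCD with $n_l$ massless flavors.
We are interested in the part of the matching coefficients $K_i$
in which all four photons couple to this quark.
At each order, the highest power of $n_l$ comes from one gluon chain of light-quark loops
attached to a single heavy loop.
Diagrams with two heavy loops or with gluon self-interactions have fewer powers of $n_l$.
So we can use the one-chain term of~(\ref{Two:K}),
replacing $P$ by the $\overline{\text{MS}}$ massless loop $\frac13\log\tau-\frac59$ at $\mu=M$:
\begin{gather}
K_i=\frac{N_cQ^4}{M^4}\left[1+C_F\frac{\alpha_s(M)}{\pi}\sum_{n=0}^\infty c_i^{(n)}
\left(T_Fn_l\frac{\alpha_s(M)}{\pi}\right)^n+\cdots\right],
\nonumber\\
c_i^{(n)}=\left(-\frac13\frac{d}{d\sigma}\right)^n\left[e^{5\sigma/3}W_i(\sigma)\right]_{\sigma=0}.
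\label{QCD:c}
\end{gather}
The functions $W_i$ are given in closed form by~(\ref{One:W}), (\ref{Mass:W}), (\ref{Mass:sum}).
Their expansions are
\begin{align*}
W_1&=\frac{199}{36}+\left(6\zeta_2-\frac{919}{216}\right)\sigma
+\left(3\zeta_2+\frac{8039}{648}\right)\sigma^2+\cdots\,,\\
W_2&=\frac{1315}{252}+\left(6\zeta_2-\frac{6085}{1512}\right)\sigma
+\left(3\zeta_2+\frac{55145}{4536}\right)\sigma^2+\cdots\,,
\end{align*}
and hence the three- and four-loop coefficients are
\begin{equation}
\begin{aligned}
c_1^{(1)}&=-\frac{119}{72}-2\zeta_2\,,&\qquad
c_1^{(2)}&=\frac{8419}{2916}+\frac{26}{9}\zeta_2\,,\\
c_2^{(1)}&=-\frac{785}{504}-2\zeta_2\,,&\qquad
c_2^{(2)}&=\frac{57595}{20412}+\frac{26}{9}\zeta_2\,.
\end{aligned}
\label{QCD:res}
\end{equation}
The infrared renormalon at $\sigma=\frac12$ belongs entirely to $W_m$,
i.\,e., to the on-shell mass~\cite{BB:94}.
It disappears if $K_i$ are expressed via the $\overline{\text{MS}}$ mass.
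The first infrared renormalon of $\hat W_i$ is at $\sigma=2$,
which corresponds to the dimension of the gluon condensate.

\section{Conclusion}
\label{S:Conc}

Both constants of Photonia can be calculated at the relative order $1/N$
for any lepton masses and to all orders in $N\alpha$.
The result~(\ref{Two:K}) needs nothing more than the one-loop polarization operator in a weak constant field.
Its lowest term is the two-loop correction of Ritus.
For equal masses the higher terms contain only $\zeta$ values.
They are positive and decreasing from three to five loops,
and eventually grow as $L!/6^L$ with the number of loops $L$.
The same formula gives the leading effect of heavy leptons and the leading $n_l$ terms in QCD.

For $N=1$, the three-loop coefficients are the sums of~(\ref{Res:3})
and of the diagrams with one electron loop and two virtual photons.
The latter belong to the order $1/N^2$ and require the two-loop polarization operator in the external field.
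They are outside the present calculation, and we see no reason to expect them to be small.

\end{document}
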